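\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\Dopt}{\Delta^{\mathrm{opt}}}
\newcommand{\eflip}{\eta^{\mathrm{flip}}}

\title{Screening $p$-Hackers Optimally:\\ Matched Baits and a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data owner can screen $p$-hackers by publishing a noisy dataset and having findings tested on the raw one. Echenique and He (2024) proved that flipping entries independently screens perfectly in the large-sample limit. We find the best data release in their model at every sample size. It pairs the covariates that pass the test with those that narrowly fail, strongest with strongest. On wide data no other public release does better, however it correlates its noise. The solution is exact when informed researchers care enough about being right (in large samples any positive weight suffices), and it is asymptotically sharp for all preferences. Under a demanding test, the minimal loss from screening is proportional to the square root of the chance that a red herring outscores a passing true cause. Independent flips converge at a strictly slower exponential rate, whatever the noise level. Adding a random codeword to each covariate attains the optimal rate without looking at the outcome.
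\end{abstract}

\section{Introduction}

A researcher who searches through enough explanatory variables will find one that fits. When the data are public and the search is free, a good fit says little about whether the researcher has found a cause. The owner of the data has one instrument that does not require monitoring anyone: she decides what to publish.

In this paper we ask what she should publish. We work in the model of \citet{EH}, henceforth EH, who discovered that noise in published data can separate informed researchers from data miners. They study one kind of noise and show that it works in the limit. We optimize over all public releases and compute what screening must cost in a finite sample.

\subsection{Noise as a Screening Device}

In EH's model, a \emph{maven} knows that the true cause of a binary outcome is one of two covariates. A \emph{hacker} knows nothing and searches a continuum of covariates. Each proposes one covariate, which is adopted if it matches the outcome in a fraction $\gamma$ of the $N$ raw observations. The principal publishes the data after flipping each covariate entry with probability $q$. This creates \emph{baits}: covariates that look good in public and fail in private.

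EH's main result, their Proposition 1, says that if a fraction $h$ of researchers are hackers and $1-\gamma<q<1/2$, then the principal's payoff tends to the first best $1-h$. They also give a sample size beyond which such noise beats no noise. They find the optimal $q$ in a special case where one noiseless observation settles the maven's problem.\footnote{Result numbers refer to the March 2024 arXiv version of EH.} To our knowledge these remain the best results for the model. They leave open the rate of convergence, the optimal $q$ in the baseline model, and whether other releases are better.

\subsection{Setup and Key Results}

We keep EH's data, players and test, and enlarge the principal's choice set. The \emph{screening loss} of a release is its shortfall from an ideal in which hackers never pass and mavens always name the true cause.

Our main result (Proposition \ref{prop:exact}) gives the minimal screening loss, and a release that attains it, for every $N$ and every passing threshold. The release tells researchers that a covariate has one of two scores, one passing and one failing. The highest passing scores are paired with the closest misses. Proposition \ref{prop:general} shows that this remains optimal on wide data when the principal may publish an arbitrary random function of the whole dataset.

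Attaining the bound exactly requires that the maven put some weight on being right. Proposition \ref{prop:sqrt} drops this requirement and determines the loss up to a factor that tends to one. Let $B$ be the probability that, in the raw data, the true cause passes but the maven's other candidate outscores it. Under a demanding test the minimal loss is asymptotic to
\[
2\sqrt{h(1-h)B}.
\]
The intuition is that \emph{baits dilute the hacker's success and multiply the maven's errors by the same factor}. If only a fraction $\ell$ of good-looking covariates are really good, the hacker passes with probability $\ell$ and the maven is misled with probability $B/\ell$. The principal balances the two.

We then turn to noise that does not depend on the outcome. For independent flips we find the exact rate of convergence and the limiting optimal $q$ (Proposition \ref{prop:flip}). This rate is always strictly below the optimal one, and the ratio of the two vanishes when the true effect is weak. In contrast, adding a random codeword to each covariate attains the optimal rate. It even attains the optimal loss up to a constant factor, except possibly at one value of $\gamma$ (Proposition \ref{prop:code}). Such noise also reaches the first best for mavens with almost as many candidates as they could handle on the raw data (Proposition \ref{prop:many}).

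\subsection{Alternative Solutions to $p$-Hacking}

One can withhold some observations for validation, an idea that \citet{Dwork} adapt to repeated use. Withholding rows is a public release, so our lower bounds apply to it. One can also change the rules of evaluation, through critical values that anticipate hacking \citep{MM} or through publication rules \citep{JV}. Like EH, we study an owner of data who does not control those rules.

\subsection{Related Literature}

The model and the idea of baits are due to EH. Choosing a release is a problem of information design \citep{KG}. Our construction uses quantiles, as do the privacy-preserving signals of \citet{HST} and \citet{SY}; \citet{XZ} study more general constraints on posteriors. Signals that pool two states are central in \citet{KCW}. Our problem differs from these in that the maven compares two signals, so the objective is not linear in the release, while the hacker acts on the most favorable signal in the dataset.

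The tools for outcome-independent noise come from cryptography and coding theory. Masking data with a random codeword is the fuzzy commitment scheme of \citet{JW}, which \citet{DORS} combine with list decoding. The random coding argument we use is classical \citep{Elias}. Decoys that expose a searcher also appear in \citet{JR}, and \citet{IW} measure secrecy by the chance of an approximately correct guess. Our contribution here is to show that the codeword construction is nearly optimal for screening.

\section{Model and Optimal Screening}\label{sec:model}

\subsection{The Baseline Model}

\subsubsection{The Raw Dataset}

There are $N$ observations of a binary outcome $Y$ and of binary covariates $(X^a)_{a\in[0,1]}$. A \emph{true cause} $a^*$ and a \emph{red herring} $a^r$ are drawn independently and uniformly. The outcomes are independent fair coins. In each observation, independently, $X^{a^*}$ equals $Y$ with probability $\psi\in(1/2,1]$. All other entries are independent fair coins.

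The \emph{match vector} $Z^a\in\{0,1\}^N$ records where $X^a$ equals $Y$, and the \emph{score} of $a$ is its number of ones. Write $P_1$ for the law of the true cause's match vector and $P_0$ for the law of any other. The score is $\mathrm{Binom}(N,\psi)$ under $P_1$ and $\mathrm{Binom}(N,1/2)$ under $P_0$. The likelihood ratio at score $k$ is
\[
L_k=(2\psi)^k\,(2(1-\psi))^{N-k}.
\]
It is nondecreasing, and $L_k>L_{k'}$ whenever $k>k'$ and $L_k>0$. Put
\[
d_j=L_j-L_{j-1}\quad(L_{-1}=0),\qquad x_j=P_0[\text{score}\ge j].
\]

\subsubsection{Players and Their Incentives}

An agent proposes a covariate $\hat a$, which \emph{passes} if its raw score is at least $M\in\{1,\dots,N\}$. The principal gets $1$ if $\hat a=a^*$ and it passes, $-1$ if $\hat a\neq a^*$ and it passes, and $0$ otherwise. Let
\[
\alpha=x_M=P_0[\text{pass}],\qquad \beta=P_1[\text{fail}].
\]
In statements about $N\to\infty$ we take $M=\lfloor\gamma N\rfloor$ with $1/2<\gamma<\psi$, and hold all other parameters fixed.

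With probability $h\in(0,1)$ the agent is a hacker, who has no private information. Otherwise he is a maven, who sees the unordered pair $\{a^*,a^r\}$ of \emph{candidates} but may propose any covariate. Type $\theta$ maximizes the expectation of
\[
w_\theta\one\{\hat a=a^*\}+(1-w_\theta)\one\{\hat a\text{ passes}\},\qquad w_\theta\in[0,1].
\]
We write $w=w_{\text{maven}}$. An agent with $w_\theta=1$ breaks ties in favor of passing. Our bounds hold however the remaining ties are broken.

\subsubsection{Data Releases}

A \emph{release} is a random map from $\{0,1\}^N$ to a finite set of signals. The principal commits to it, applies it independently to every match vector, and publishes $Y$ and the signals. Independent flips are an example. Section \ref{sec:general} removes the requirement that covariates be treated separately. As in EH, a continuum of covariates means that every possible signal is available to the agent and that nobody hits $a^*$ by luck.

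For a signal $s$ with $P_0(s)>0$, define
\[
g(s)=P_0[\text{pass}\mid s],\qquad n(s)=\frac{P_1(s)}{P_0(s)},\qquad f(s)=\frac{P_1(s,\text{pass})}{P_0(s)}.
\]
The \emph{cap} of the release is $\ell=\max_s g(s)$. Since $g$ averages to $\alpha$, we have $\ell\in[\alpha,1]$. If the principal's expected payoff is $U$, the \emph{screening loss} is
\[
\Delta=(1-h)(1-\beta)-U .
\]
Let $\Dopt$ be its infimum over all releases.

\subsubsection{Remarks about the Model}

First, the gap to EH's benchmark $1-h$ equals $(1-h)\beta+\Delta$. The first term arises because the true cause sometimes fails the test, and no release affects it. So minimizing $\Delta$ is the same as maximizing the principal's payoff.

Second, releases are public and made once. As in EH, the principal cannot question the agent, pay him, or alter the test.

Third, a release may use the outcome. EH point out that a data owner may not know which outcome will be studied. Section \ref{sec:blind} treats that case.

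\subsection{Screening Using Matched Baits}

We begin with the agents' choices. When the maven's candidates have signals $s$ and $s'$, we write $f,g,n$ for the values at $s$ and $f',g',n'$ for the values at $s'$.

\begin{lem}\label{lem:behavior}
Under a release with cap $\ell$, the hacker's proposal passes with probability $\ell$. Conditional on $a^*$, its raw data and all signals, any proposal other than $a^*$ passes with probability at most $\ell$. The maven's expected payoff, multiplied by $n+n'$, is
\[
wn+(1-w)(f+gn')
\]
from the candidate with signal $s$, and $(1-w)\ell(n+n')$ from the best covariate outside his pair.
\end{lem}

The maven likes a false finding that passes, and the principal does not. The next observation lets us bound her payoff without solving his problem.

\begin{lem}\label{lem:align}
Let $w<1$. Any rule for the maven that maximizes the expectation of
\begin{equation}\label{eq:joint}
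\one\{\hat a=a^*\}\big(w+2(1-w)\one\{\hat a\text{ passes}\}\big)
\end{equation}
gives the principal at least as much as any rule that is optimal for the maven.
\end{lem}

We now define the \emph{matched release} with cap $\ell\in[\alpha,1]$. Give a covariate of score $k$ a quantile $t$, drawn uniformly from $[x_{k+1},x_k)$, and write $\kappa(t)=k$ on that interval. Low quantiles are high scores, and a covariate passes exactly when $t<\alpha$. Its \emph{position} is
\[
u=\begin{cases}
t/\ell & \text{if } t<\alpha,\\
(t-\alpha)/(1-\ell) & \text{if } \alpha\le t<\alpha/\ell,\\
t & \text{if } t\ge\alpha/\ell .
\end{cases}
\]
If $u<\alpha/\ell$, publish the pair of scores $\big(\kappa(\ell u),\,\kappa(\alpha+(1-\ell)u)\big)$. Otherwise publish a blank. One score in the pair is the covariate's own. Under $P_0$ it is the passing one with probability $\ell$.

The loss from facing a maven under this release turns out to be
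\begin{equation}\label{eq:Lambda}
\Lambda(\ell)=\Big(1+\frac1\ell\Big)\sum_{j\ge M}\frac{d_jx_j^2}{2}
+\sum_{j<M}d_j\big(\alpha x_j+T_j(\ell)\big),
\qquad
T_j(\ell)=\frac{(\alpha-\ell x_j)_+^2}{2\ell(1-\ell)},
\end{equation}
where $T_j(1)=0$. The function $\Lambda$ is continuous and strictly convex. Let
\[
\Delta^*=\min_{\alpha\le\ell\le1}\ \{h\ell+(1-h)\Lambda(\ell)\},
\]
and let $\ell^*$ be the minimizer.

\begin{prop}\label{prop:exact}
Fix any $N$, $M$, $\psi$ and $h$.
\begin{enumerate}
\item[(a)] For all preferences of the agents, every release has screening loss at least $\Delta^*$.
\item[(b)] If $w>2\ell^*/(1+2\ell^*)$, the matched release with cap $\ell^*$ has screening loss exactly $\Delta^*$. It is therefore optimal.
\end{enumerate}
\end{prop}

The condition in (b) keeps the maven from hacking when both of his candidates are blank. It holds for every $N$ if $w>2/3$. The next proposition implies $\ell^*\to0$, so it also holds for every $w>0$ once $N$ is large.

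Near misses make the best baits because a failing true cause is likely to be a near miss. Giving it a high position steers the maven toward a proposal that is harmlessly rejected, and away from a red herring that might pass.

For example, let $\psi=1$, $M=N$ and $w>2/3$. Then $\Lambda(\ell)=2^{-N-1}(1+1/\ell)$, and some release beats the raw data if and only if $h>1/(2^{N+1}+1)$. In the same environment, EH's Proposition 6 shows that flips help when $h>(N+1)/(2^{N+1}+N+1)$.

To describe the loss for all preferences, let
\[
B=\sum_{k\ge M}P_1(k)\big(x_{k+1}+\half P_0(k)\big).
\]
This is the probability that the true cause passes and the red herring has a higher raw score, with ties counted as one half. Let $D(x\|p)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}$, and put
\[
\eta_B=\min_{\gamma\le x\le1}\big\{D(x\|\psi)+D(x\|\half)\big\},\qquad
\eta^*=\min\big\{D(\gamma\|\half),\ \half\eta_B\big\}.
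\]
The minimum defining $\eta_B$ is attained at $x=\max\{\gamma,\gamma^*\}$, where $\gamma^*=\sqrt\psi/(\sqrt\psi+\sqrt{1-\psi})$.

\begin{prop}\label{prop:sqrt}
Let $\Delta^0=\min_{\alpha\le\ell\le1}\{h\ell+(1-h)B(1+1/\ell)\}$. For all preferences of the agents and every $N$,
\[
\Delta^0\le\Delta^*\le\Dopt\le(1+\beta/h)\,\Delta^0 .
\]
As $N\to\infty$,
\[
\Dopt=(1+o(1))\cdot
\begin{cases}
2\sqrt{h(1-h)B} & \text{if }(1-h)B\ge h\alpha^2,\\
h\alpha+(1-h)B/\alpha & \text{otherwise,}
\end{cases}
\]
and $-\frac1N\ln\Dopt\to\eta^*$.
\end{prop}

The square-root case applies for large $N$ when the test is demanding, in the sense that $2D(\gamma\|\half)>\eta_B$. Under a lenient test, the principal adds baits until searching is no better than guessing.

\subsection{Arbitrary Releases}\label{sec:general}

The principal might hope to gain by correlating her noise across covariates, or by publishing statistics that involve many of them. To allow this, suppose there are $K\ge2$ covariates and that $(a^*,a^r)$ is a uniformly drawn pair of distinct ones. A \emph{general release} is a random message from a finite set, whose distribution depends in any way on the entire raw dataset. The agent sees only this message and his private information.

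\begin{prop}\label{prop:general}
Let $w_{\text{hacker}}<1$. There is a constant $C$, depending only on $N$ and $w_{\text{hacker}}$, such that for every $K$, every general release has screening loss at least $\Delta^*-C/\sqrt K$. Conversely, for every $K$, the infimum of the screening loss is at most $(1+\beta/h)\Delta^0$. Under the condition of Proposition \ref{prop:exact}(b), the matched release has loss at most $\Delta^*$.
\end{prop}

So in the wide-data limit, where $K\to\infty$ with $N$ fixed, Propositions \ref{prop:exact} and \ref{prop:sqrt} describe the best that any public release can do.

\section{Noise That Ignores the Outcome}\label{sec:blind}

We now suppose that the principal adds to each column $X^a$, modulo 2, an independent noise vector whose law does not depend on the data. Such a dataset can be published before anyone knows which outcome will matter. Given $Y$, it amounts to adding the same noise to the match vectors. We return to the continuum of covariates. All results in this section hold for all preferences of the agents.

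\subsection{Independent Flips}

Let $\Delta_N(q)$ be the screening loss when entries are flipped independently with probability $q$. For $q\in[1-\gamma,1/2]$, write $\rho=1-2q$ and define
\begin{align*}
H(q)&=D(\gamma\|1-q),\qquad F(q)=\min_{\gamma\le x\le1}\{D(x\|\psi)+\phi(x,q)\},\\
\phi(x,q)&=\max_{0\le\tau<1}\big\{\ln(1-\tau^2)-x\ln(1-\rho\tau)-(1-x)\ln(1+\rho\tau)\big\}.
\end{align*}
Here $H$ is the rate at which hackers are screened out, and $F$ is the rate at which mavens stop making costly errors.

\begin{prop}\label{prop:flip}
\begin{enumerate}
\item[(a)] For fixed $q\in[0,1/2]$, $\Delta_N(q)\to0$ if and only if $1-\gamma<q<1/2$. In that range, $-\frac1N\ln\Delta_N(q)\to\min\{H(q),F(q)\}$.
\item[(b)] The equation $H(q)=F(q)$ has a unique solution $q^*$. Let $\eflip=H(q^*)$. Then $-\frac1N\ln\inf_q\Delta_N(q)\to\eflip$, and every sequence of noise levels whose loss is within a constant factor of this infimum converges to $q^*$.
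\item[(c)] We have $\eflip<\eta^*$ and $\eflip\le8(2\psi-1)^2\eta^*$.
\end{enumerate}
\end{prop}

Part (a) shows that EH's range of noise levels is exactly the right one, and part (b) identifies the best level in it. Part (c) says that even this level has an exponentially larger screening loss than the optimal release. Flips degrade the true cause while they create baits, whereas matched baits preserve the order of the passing covariates.

\subsection{Code Noise}

Fix a public list $c_1,\dots,c_J\in\{0,1\}^N$ of \emph{codewords}. Under \emph{code noise}, the principal adds an independent, uniformly chosen codeword to each column. A researcher then knows that the raw column is one of $J$ possibilities.

\begin{prop}\label{prop:code}
There are lists of codewords, chosen without reference to the data, under which the screening loss is
\[
O(\Dopt)\ \text{ if }\ \eta_B\ne2D(\gamma\|\half),\qquad
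O(\sqrt N\,\Dopt)\ \text{ if }\ \eta_B=2D(\gamma\|\half).
\]
For each $\psi$ the second case occurs for at most one $\gamma$. In both cases the loss vanishes at the optimal rate $\eta^*$.
\end{prop}

If the codewords are spread out, few of the $J$ possibilities can be close to the outcome, whatever the outcome is. This holds down the hacker's chances. The maven still sees the raw column of the true cause, undamaged, among its possibilities. His errors grow only by a factor of order $J$, which is the trade-off behind the square-root law.

\subsection{A Further Extension: Many Red Herrings}

Suppose that the maven's theory is vague. He has $m=\lceil e^{RN}\rceil$ candidates, with $R>0$: the true cause and $m-1$ independent red herrings. Say that the first best is \emph{attainable} with a class of releases if the principal's payoff tends to $1-h$ along some sequence in the class.

\begin{prop}\label{prop:many}
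If $R<D(\psi\|\half)$, the first best is attainable with code noise using $N^2$ codewords. If $R>D(\psi\|\half)$, it is not attainable with any releases, and the maven cannot identify $a^*$ even from the raw data. With independent flips, it is attainable if $R<D(p\|\half)$ and not if $R>D(p\|\half)$, where $p=\psi\gamma+(1-\psi)(1-\gamma)<\psi$.
\end{prop}

\section{A Numerical Example}

The table gives approximate rates in three environments. The first is the one EH use to illustrate their main result. The last column is the factor by which optimally tuned flips raise the sample size needed for a given small screening loss.

\begin{center}
\begin{tabular}{cc|cccc}
$\psi$ & $\gamma$ & $q^*$ & $\eflip$ & $\eta^*$ & $\eta^*/\eflip$\\ \hline
0.95 & 0.90 & 0.236 & 0.062 & 0.194 & 3.1\\
1.00 & 0.90 & 0.248 & 0.071 & 0.347 & 4.9\\
0.60 & 0.55 & 0.456 & 0.000077 & 0.0050 & 65
\end{tabular}
\end{center}

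In the first environment, let $N=100$ and $h=0.1$. With $q=0.15$ the hacker passes about one time in ten, so the screening loss is at least about $10^{-2}$. For the matched release, $B\approx1.8\times10^{-19}$ and $\Delta^*\approx2.5\times10^{-10}$. What remains of the gap to $1-h$ is almost entirely the test's own error, $(1-h)\beta\approx10^{-2}$. In the second environment $\beta=0$, and the screening loss is the whole gap.

\section{Concluding Discussion}

The best way to screen $p$-hackers in this model is to keep good evidence in order and surround it with decoys. Matched baits do this exactly, and code noise does it nearly as well without knowing the research question.

Two refinements remain open. When $w\le2\ell^*/(1+2\ell^*)$, we determine the optimal loss only up to the factor $1+\beta/h$. We also do not know the best constant for noise that ignores the outcome. Finally, the codes in Proposition \ref{prop:code} are exponentially large, and we claim neither computational efficiency nor a privacy guarantee for them.

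\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:behavior}}
\begin{proof}
Given $a^*$, the pairs (match vector, signal) are independent across covariates and independent of $Y$. So under the stated conditioning, a covariate $a\ne a^*$ with signal $s$ passes with probability $g(s)\le\ell$. The hacker cannot find $a^*$, so he chooses a signal with $g(s)=\ell$. The same choice is the maven's best outside his pair. The maven's first candidate is the true cause with probability $n/(n+n')$. It then passes with probability $f/n$, and otherwise with probability $g$. This gives the stated payoffs.
\end{proof}

We will use the following consequence, in which the probabilities refer to the maven:
\begin{equation}\label{eq:decomp}
\Delta=h\ell+(1-h)\Big(\PP[a^*\text{ passes},\ \hat a\ne a^*]+\PP[\hat a\ne a^*,\ \hat a\text{ passes}]\Big).
\end{equation}
The last probability is at most $\ell$.

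\subsection{Proof of Lemma \ref{lem:align}}
\begin{proof}
The principal's payoff is $2\cdot\one\{\hat a=a^*,\ \hat a\text{ passes}\}-\one\{\hat a\text{ passes}\}$. Hence \eqref{eq:joint} equals the maven's payoff plus $1-w$ times the principal's. Switching from the maven's optimal rule to a maximizer of \eqref{eq:joint} weakly raises this sum and weakly lowers the maven's payoff. So it weakly raises the principal's. The argument does not depend on what the maven observes, and it applies to general releases too.
\end{proof}

A maven faces finitely many payoff-distinct choices. If $w=1$, our tie-breaking convention therefore makes his rule optimal for all weights slightly below one. So in proving lower bounds on the loss we may assume $w<1$.

\subsection{Proof of Proposition \ref{prop:exact}}

The following deterministic inequality is the main step. It is used again for Proposition \ref{prop:general}.

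\begin{lem}\label{lem:area}
Let $1=g_0\ge g_1\ge\dots\ge g_N\ge0$ be measurable functions on $[0,1]$. Put $G_j(u)=\int_0^ug_j$, $\hat x_j=G_j(1)$, $g=g_M$, $G=G_M$, and
\[
\Pi_j=\iint_{u<v}\big[g_{\max\{j,M\}}(u)-g(u)g_j(v)\big]\,du\,dv .
\]
If $j\ge M$, then
\begin{equation}\label{eq:high}
\Pi_j\le\int_0^1G_j(u)\,du-\half\hat x_j^2,
\end{equation}
with equality if $G=G_j$ wherever $g_j>0$. If $j<M$ and $y=\hat x_j-\hat x_M$, then
\begin{equation}\label{eq:low}
\Pi_j\le\hat x_M(1-\hat x_j)-\int_0^1\big(\min\{\hat x_M,u-y\}-G(u)\big)_+\,du,
\end{equation}
with equality if $u-G_j(u)=(u-G(u)-y)_+$ wherever $g(u)>0$.
\end{lem}

\begin{proof}
For $j\ge M$ we have $\Pi_j=\int G_j-\int Gg_j$, and $\int Gg_j\ge\int G_jg_j=\hat x_j^2/2$.

For $j<M$, let $W(u)=u-G_j(u)=\int_0^u(1-g_j)$. Integrating by parts,
\[
\Pi_j=\int G\,(1-g_j)=\hat x_M(1-\hat x_j)-\int Wg .
\]
The function $G_j-G$ is nondecreasing and ends at $y$, and $W\ge0$. So $W(u)\ge(u-G(u)-y)_+$. Let $u(t)=\inf\{u:G(u)\ge t\}$. The substitution $t=G(u)$ gives
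\[
\int_0^1(u-G(u)-y)_+\,g(u)\,du=\int_0^{\hat x_M}(u(t)-t-y)_+\,dt .
\]
The right side is the area of $\{(u,t):0<t<\hat x_M,\ t+y<u<u(t)\}$. This is the set $\{(u,t):G(u)<t<\min\{\hat x_M,u-y\}\}$, whose area is the integral in \eqref{eq:low}.
\end{proof}

We also record two identities for $\ell\in[\alpha,1]$:
\begin{align}
\int_0^1\min\{\ell u,x_j\}\,du&=x_j-\frac{x_j^2}{2\ell}&&(j\ge M),\label{eq:int1}\\
\int_0^1\big(\min\{\alpha,u-x_j+\alpha\}-\ell u\big)_+\,du&=T_j(\ell)&&(j<M).\label{eq:int2}
\end{align}
In \eqref{eq:int2} the integrand vanishes if $\ell x_j\ge\alpha$. Otherwise the integral is the area of a triangle with base $(\alpha-\ell x_j)/\ell$ and height $(\alpha-\ell x_j)/(1-\ell)$. This identity shows that $T_j$ is continuous and convex. Since $d_N>0$, $\Lambda$ is strictly convex.

\begin{proof}[Proof of Proposition \ref{prop:exact}]
\emph{Step 1: the payoff from a ranking.} Suppose each covariate receives a position $u$ that is uniform on $[0,1]$ under $P_0$, and the maven proposes the candidate with the smaller position. Let $g_j(u)=P_0[\text{score}\ge j\mid u]$, so that $\hat x_j=x_j$. Since $L_k=\sum_{j\le k}d_j$, the position of $a^*$ has density $\sum_jd_jg_j$. Jointly with passing, it has density $\sum_jd_jg_{\max\{j,M\}}$. The principal gains when $a^*$ comes first and passes, and loses when $a^r$ comes first and passes. Her payoff from the maven is therefore $\sum_jd_j\Pi_j$. Note also that
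\begin{equation}\label{eq:power}
\sum_jd_jx_{\max\{j,M\}}=1-\beta .
\end{equation}

\emph{Step 2: part (a).} Take a release with cap $\ell$. Expression \eqref{eq:joint} is maximized by proposing the candidate with the higher index $wn(s)+2(1-w)f(s)$, since covariates outside the pair yield zero. Order the signals by decreasing index. Assign to them consecutive intervals of lengths $P_0(s)$, and give each covariate a uniform position in its signal's interval. By Lemma \ref{lem:align} and Step 1, the principal's payoff from the maven is at most $\sum_jd_j\Pi_j$.

We have $g\le\ell$. So $G(u)\le\ell u$, and $G_j(u)\le\min\{\ell u,x_j\}$ for $j\ge M$. Lemma \ref{lem:area} with \eqref{eq:int1} and \eqref{eq:int2} gives
\begin{equation}\label{eq:layers}
\Pi_j\le
\begin{cases}
x_j-\half(1+1/\ell)x_j^2 & \text{if } j\ge M,\\
\alpha-\alpha x_j-T_j(\ell) & \text{if } j<M.
\end{cases}
\end{equation}
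By \eqref{eq:power}, $\sum_jd_j\Pi_j\le1-\beta-\Lambda(\ell)$. The hacker costs the principal $\ell$. Hence $\Delta\ge h\ell+(1-h)\Lambda(\ell)\ge\Delta^*$.

\emph{Step 3: equality for the matched ranking.} Use the positions of the matched release. Under $P_0$ the quantile $t$ is uniform. On $[0,\alpha/\ell)$, passing covariates contribute density $\ell$ to the position and failing ones contribute $1-\ell$. So the position is uniform and the cap is $\ell$.

For $j\ge M$ we have $g_j(u)=\ell\,\one\{u<x_j/\ell\}$. Thus $G_j(u)=\min\{\ell u,x_j\}$, and this equals $G(u)$ wherever $g_j>0$. For $j<M$ and $u<\alpha/\ell$ we have $G_j(u)=\ell u+\min\{(1-\ell)u,y\}$, with $y=x_j-\alpha$. Thus $u-G_j(u)=(u-G(u)-y)_+$. So Lemma \ref{lem:area} holds with equality. Moreover $G(u)=\min\{\ell u,\alpha\}$, so the integrands in \eqref{eq:low} and \eqref{eq:int2} coincide. Hence \eqref{eq:layers} holds with equality for every $j$.

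\emph{Step 4: the maven's incentives.} Let $\ell=\ell^*$, so that $w>2(1-w)\ell$. A signal $(k,j)$ has
\[
g=\ell,\qquad f=\ell L_k,\qquad n=\ell L_k+(1-\ell)L_j .
\]
A blank has $f=g=0$. Both published scores fall as the position rises, and blanks come last, so $n$ is nonincreasing in the position. We may ignore the null event $n+n'=0$.

By Lemma \ref{lem:behavior}, the candidate with the smaller position gives the maven at least $wn\ge w(n+n')/2>(1-w)\ell(n+n')$. So he stays within his pair.

If this candidate has signal $(k,j)$ and the other is blank, then $n>n'$ and he strictly prefers the first. If the other has signal $(k',j')$, with $k'\le k$ and $j'\le j$, his gain from choosing the first is
\begin{equation}\label{eq:gain}
\ell\,[w+(1-w)(1-\ell)]\,(L_k-L_{k'})+(1-\ell)\,[w-(1-w)\ell]\,(L_j-L_{j'}).
\end{equation}
This is positive unless both signals have the same $(f,g,n)$, in which case the principal is indifferent about his choice. She is also indifferent when both are blank. So her payoff from the maven is that of Step 3, namely $1-\beta-\Lambda(\ell^*)$. This proves (b).
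\end{proof}

\subsection{Proof of Proposition \ref{prop:sqrt}}
\begin{proof}
\emph{Lower bound.} Since $P_1(k)=L_k(x_k-x_{k+1})$,
\[
B=\half\sum_{k\ge M}L_k(x_k^2-x_{k+1}^2)=\half\sum_jd_jx_{\max\{j,M\}}^2 .
\]
For $\ell<1$, the map $x\mapsto\alpha x+(\alpha-\ell x)_+^2/(2\ell(1-\ell))$ is nondecreasing on $[\alpha,1]$, and it equals $\half\alpha^2(1+1/\ell)$ at $x=\alpha$. So \eqref{eq:Lambda} gives $\Lambda(\ell)\ge B(1+1/\ell)$, which extends to $\ell=1$ by continuity. Hence $\Delta^0\le\Delta^*$, and $\Delta^*\le\Dopt$ by Proposition \ref{prop:exact}(a).

\emph{Upper bound.} Fix $\ell\in[\alpha,1)$ and use the following simpler release. A passing covariate shows its score. With probability $\frac{\alpha(1-\ell)}{\ell(1-\alpha)}$, a failing covariate shows a fake score drawn from $P_0[\,\cdot\mid\text{pass}]$. Otherwise it shows a blank. Let $\bar L=\beta/(1-\alpha)\le L_{M-1}$. Signal $k$ has probability $P_0(k)/\ell$ under $P_0$, with
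\[
g=\ell,\qquad f=\ell L_k,\qquad n=\ell L_k+(1-\ell)\bar L .
\]
A blank has $f=g=0$ and $n=\bar L$.

Suppose $a^*$ passes. Then the higher of the two displayed scores, say $k$, has $L_k>\bar L$, and so $f>\ell n$. By Lemma \ref{lem:behavior}, for every $w$ the maven strictly prefers a candidate showing $k$ to a blank candidate and to any covariate outside his pair. He also strictly prefers it to a candidate showing a lower score, by \eqref{eq:gain} with $L_j=L_{j'}=\bar L$. If the two displayed scores are equal, he picks $a^*$ half the time by symmetry.

So the event that $a^*$ passes and is not proposed has probability $B/\ell$. On this event he proposes $a^r$, which passes with probability $\ell$. When $a^*$ fails, a wrong proposal passes with probability at most $\ell$. By \eqref{eq:decomp},
\[
\Delta\le h\ell+(1-h)(B/\ell+B+\beta\ell)\le(1+\beta/h)\big(h\ell+(1-h)B(1+1/\ell)\big).
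\]
Taking the infimum over $\ell\in[\alpha,1)$ gives the upper bound.

\emph{Asymptotics.} We use the standard bounds
\begin{equation}\label{eq:types}
\frac{e^{-ND(k/N\|p)}}{N+1}\le\PP[\mathrm{Binom}(N,p)=k]\le e^{-ND(k/N\|p)} .
\end{equation}
For $k\ge N/2$ we have $P_0(k)\le x_k\le(N+1)P_0(k)$. It follows that $-\frac1N\ln\alpha\to D(\gamma\|\half)$ and $-\frac1N\ln B\to\eta_B>0$. Also $\beta\to0$ because $\gamma<\psi$.

For large $N$, the minimizer defining $\Delta^0$ is $\ell=\max\{\alpha,\sqrt{(1-h)B/h}\}$. It tends to zero, so $B$ is negligible next to $B/\ell$. Substituting gives the two cases. In both, $\Dopt$ is within constant factors of $\alpha+\sqrt B$, which gives the rate $\eta^*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}
\begin{proof}
Let $Q$ be the law under which $Y$ and all $K$ match vectors are independent and uniform, $(a^*,a^r)$ is independent of them, and the message $\omega$ is generated by the release. Write $L(a)$ for the likelihood ratio at the score of $a$, and $p_a$ for the indicator that $a$ passes. The true law has density $L(a^*)$ with respect to $Q$, and $L(a)\le2^N$. All expectations below are under $Q$. Constants in $O(\cdot)$ depend only on $N$ and $w_{\text{hacker}}$.

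Let $\hat x_j$ be the fraction of covariates with score at least $j$, and let $\varepsilon=\max_j|\hat x_j-x_j|$. Then $\E\varepsilon\le N/(2\sqrt K)$. Put
\[
\varepsilon(\omega)=\E[\varepsilon\mid\omega],\qquad
\ell(\omega)=\max\Big\{\alpha,\ \max_a\E[p_a\mid\omega]\Big\}.
\]
The average over $a$ of $\E[p_a\mid\omega]$ is at least $\alpha-\varepsilon(\omega)$. So $\max_a\E[p_a\mid\omega]\ge\ell(\omega)-\varepsilon(\omega)$.

\emph{The hacker.} Under any rule of his, the true probability that $\hat a=a^*$ is $\E[L(\hat a)]/K\le2^N/K$. The true probability that $\hat a$ passes is $\E[p_{\hat a}\cdot\frac1K\sum_aL(a)]$, which is within $2^N/\sqrt K$ of $\E[p_{\hat a}]$. He can choose a maximizer of $\E[p_a\mid\omega]$, and $w_{\text{hacker}}<1$. So his optimal rule passes with probability at least $\E\ell(\omega)-O(K^{-1/2})$. The principal's payoff from him is at most $-\E\ell(\omega)+O(K^{-1/2})$.

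\emph{The maven.} Given $\omega$ and the pair of candidates, the expectation of \eqref{eq:joint} from proposing candidate $a$ is proportional to
\[
I_a(\omega)=\E\big[L(a)(w+2(1-w)p_a)\mid\omega\big].
\]
This index does not depend on the other candidate. Rank all covariates by decreasing $I_a(\omega)$, breaking ties by label. Let $g_j(u)$ be the indicator that the covariate of rank $\lceil Ku\rceil$ has score at least $j$. By Lemma \ref{lem:align}, the principal's payoff from the maven is at most
\[
\frac1{K(K-1)}\,\E\sum_{a\text{ ranked before }b}p_a\big(L(a)-L(b)\big)=\frac K{K-1}\,\E\sum_jd_j\Pi_j .
\]
The equality holds because here $g_{\max\{j,M\}}=g\,g_j$, so the integrand of $\Pi_j$ vanishes when $u$ and $v$ belong to the same covariate.

The ranking is a function of $\omega$. Hence $\E[G(u)\mid\omega]\le\ell(\omega)u$, and for $j\ge M$,
\[
\E[G_j(u)\mid\omega]\le\min\{\ell(\omega)u,x_j\}+\varepsilon(\omega).
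\]
Apply Lemma \ref{lem:area} to each realized dataset. Replacing the $\hat x$'s by the $x$'s raises the right sides of \eqref{eq:high} and \eqref{eq:low} by at least $-\varepsilon$ and $-4\varepsilon$, respectively. Now take expectations given $\omega$, using Jensen's inequality for the positive part in \eqref{eq:low}. We find that $\E[\Pi_j\mid\omega]$ is at most the right side of \eqref{eq:layers} at $\ell=\ell(\omega)$, plus $4\varepsilon(\omega)$.

Since $\sum_jd_j\le2^N$ and $|\Pi_j|\le1$, the payoff from the maven is at most $1-\beta-\E\Lambda(\ell(\omega))+O(K^{-1/2})$. Combining the two types,
\[
\Delta\ge\E\big[h\ell(\omega)+(1-h)\Lambda(\ell(\omega))\big]-O(K^{-1/2})\ge\Delta^*-O(K^{-1/2}).
\]

\emph{The converse statements.} Apply the matched release, or the release in the proof of Proposition \ref{prop:sqrt}, to the $K$ covariates. Any proposal other than $a^*$ still passes with conditional probability at most $\ell$, so the hacker costs at most $\ell$. The maven's payoffs from his two candidates are unchanged, and his outside option is no better than before. So both earlier calculations remain valid as upper bounds on the loss.
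\end{proof}

\subsection{Proof of Proposition \ref{prop:flip}}

The next lemma also serves for Proposition \ref{prop:code}.

\begin{lem}\label{lem:regret}
Consider any release with cap $\ell$ and any $w$. The probability that $a^*$ passes and the maven proposes a covariate outside his pair is at most $2\ell$. Moreover,
\[
\Delta\le3\ell+\E\min\{f(s),n(s')\},
\]
where $s$ and $s'$ are independent signals drawn under $P_0$.
\end{lem}

\begin{proof}
The probability that the signals are $(s,s')$, the first candidate is $a^*$, and it passes, is $\half P_0(s)P_0(s')f$. A symmetric formula holds for the second candidate. Also $\E[n+n']=2$.

In the units of Lemma \ref{lem:behavior}, the first candidate is worth at least $f$ to the maven, because $n\ge f$. The second is worth at most $n'+\ell n$, and the outside option at most $\ell(n+n')$. If he goes outside, then $f$ and $f'$ are both at most $\ell(n+n')$. Taking expectations gives the first claim.

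Whenever he does not propose the first candidate, $f\le\min\{f,n'\}+\ell(n+n')$, and symmetrically for the second. So $\PP[a^*\text{ passes},\ \hat a\ne a^*]\le\E\min\{f,n'\}+2\ell$. Now use \eqref{eq:decomp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flip}]
\emph{Step 1: bounds on the loss.} The cap is $\ell(q)=\PP[\mathrm{Binom}(N,1-q)\ge M]$, attained by a perfect noisy match. Let $V$ be the noisy score of $a^r$ minus that of $a^*$.

For $0<q<1/2$, the maven strictly prefers the candidate with the higher noisy score to the other, as in the proof of EH's Lemma 1. To check this, let $t_i$ and $b_i$ be the passing probabilities at noisy score $i$ under $P_1$ and $P_0$. Then $t_i\ge b_i$, $t_i$ is nondecreasing, and $b_i$ is strictly increasing. If $i>i'$, the first candidate is the true cause with some probability $\pi\in(\half,1)$, and
\[
\pi t_i+(1-\pi)b_i>\pi t_{i'}+(1-\pi)b_{i'}\ge(1-\pi)t_{i'}+\pi b_{i'} .
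\]
So it is both more likely to be right and more likely to pass. By \eqref{eq:decomp} and Lemma \ref{lem:regret},
\begin{equation}\label{eq:flipbounds}
h\ell(q)+(1-h)\PP[a^*\text{ passes},V>0]\le\Delta_N(q)\le3\ell(q)+\PP[a^*\text{ passes},V\ge0].
\end{equation}
At $q=1/2$ the signals are uninformative, so $\Delta_N(1/2)\ge(1-h)(1-\beta)/2$. For fixed $q\le1-\gamma$ we have $\Delta_N(q)\ge h\ell(1-\gamma)\to h/2$. This proves the ``only if'' in (a).

\emph{Step 2: rates.} Let $q_N\to q$. If $q\le1-\gamma$, then $\ell(q_N)=e^{-o(N)}$ by \eqref{eq:types}, so the loss has rate zero. Suppose $q\in(1-\gamma,1/2]$. Then $-\frac1N\ln\ell(q_N)\to H(q)$, again by \eqref{eq:types}.

Condition on $a^*$ having raw score $k_N$, where $k_N/N\to x\ge\gamma$. For real $\lambda$ and $\tau=\tanh(\lambda/2)$, direct computation gives
\begin{equation}\label{eq:mgf}
\frac1N\ln\E e^{\lambda V}\to-\ln(1-\tau^2)+x\ln(1-\rho\tau)+(1-x)\ln(1+\rho\tau).
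\end{equation}
The G\"artner--Ellis theorem \citep[Theorem 2.3.6]{DZ} says that when such a limit is finite and differentiable for all $\lambda$, $V/N$ satisfies a large deviation principle whose rate function is the Legendre transform of the limit. Here that transform is continuous on $(-1,1)$, vanishes at $-\rho(2x-1)/2\le0$, and equals $\phi(x,q)$ at $0$. So both $V>0$ and $V\ge0$ have conditional rate $\phi(x,q)$.

There are at most $N+1$ raw scores. Applying \eqref{eq:types} to the largest term, along subsequences on which $k_N/N$ converges, shows that both probabilities in \eqref{eq:flipbounds} have rate $F(q)$. Therefore
\begin{equation}\label{eq:rate}
-\tfrac1N\ln\Delta_N(q_N)\to\min\{H(q),F(q)\}.
\end{equation}
Terms with $q_N=1/2$ are covered by Step 1, since $F(1/2)=0$.

\emph{Step 3: the best noise level.} On $[1-\gamma,1/2]$, $H$ is continuous and strictly increasing from zero. Since $\rho\le2\gamma-1<1$, the maximum defining $\phi$ may be taken over a fixed compact set. So $\phi$ and $F$ are continuous.

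For $x>1/2$ and $\tau>0$, the maximand is strictly increasing in $\rho$. For $\rho>0$ its derivative at $\tau=0$ is $\rho(2x-1)>0$, so the maximizer is positive. Hence $\phi(x,\cdot)$ and $F$ are strictly decreasing, and $F(1/2)=0$.

It follows that $\min\{H,F\}$ is positive on $(1-\gamma,1/2)$ and has a unique maximizer $q^*$, at which $H=F$. Together with \eqref{eq:rate}, this proves (a). Applying Step 2 to convergent subsequences of any sequence of noise levels proves (b).

\emph{Step 4: comparison with $\eta^*$.} Let $q=q^*$. For $x\in[\gamma,1]$, let $\bar x=x(1-q)+(1-x)q$ be the mean noisy match rate of $a^*$. Apply Jensen's inequality to the contribution of $a^*$ in \eqref{eq:mgf}. This gives
\begin{equation}\label{eq:phibound}
\phi(x,q)\le\sup_\lambda\Big\{\lambda\bar x-\ln\frac{1+e^\lambda}2\Big\}=D(\bar x\|\half)\le D(1-q\|\half).
\end{equation}
Take $x$ to be the minimizer in $\eta_B$. Since $x\ge\gamma>1-q$, we have $H(q)\le D(x\|1-q)$. Also
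\[
D(x\|\half)-D(x\|1-q)-D(1-q\|\half)=\big(x-(1-q)\big)\ln\frac{1-q}q>0 .
\]
Hence
\[
2\eflip=H(q)+F(q)\le D(x\|1-q)+D(x\|\psi)+D(1-q\|\half)<\eta_B .
\]
Moreover $\eflip=H(q)<H(1/2)=D(\gamma\|\half)$. So $\eflip<\eta^*$.

Finally, take $x=\psi$ in \eqref{eq:phibound}. Since $D(\bar x\|\half)\le(2\bar x-1)^2$ and $\rho<2\gamma-1$, we get $\eflip\le(2\psi-1)^2(2\gamma-1)^2$. Pinsker's inequality gives $D(\gamma\|\half)\ge(2\gamma-1)^2/2$ and $\eta_B\ge(2\psi-1)^2/4$. Thus $\eta^*\ge(2\gamma-1)^2/8$, and (c) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:code}}
\begin{proof}
\emph{Step 1: the loss from a given list.} The signal is the noisy match vector $s$, which is uniform under $P_0$. Write $L(z)$ for the likelihood ratio of a vector $z$, and $p(z)$ for the indicator that it passes. Then
\[
g(s)=\frac1J\sum_ip(s\oplus c_i),\qquad n(s)=\frac1J\sum_iL(s\oplus c_i),\qquad f(s)=\frac1J\sum_i(pL)(s\oplus c_i).
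\]
For nonnegative numbers, $\min\{\sum_ia_i,\sum_jb_j\}\le\sum_{i,j}\min\{a_i,b_j\}$. So, with $z$ and $z'$ independent and uniform,
\[
\E\min\{f(s),n(s')\}\le J\,\E\min\{p(z)L(z),L(z')\}=J(2B+\alpha\beta).
\]
In the last expression, $2B$ comes from the event that both vectors pass, and $\alpha\beta$ from the event that only $z$ passes.

We claim that $\alpha\beta=O(B)$. This is trivial if $\psi=1$. Otherwise, $P_0(k+1)/P_0(k)$ for $k\ge M$ and $P_1(k-1)/P_1(k)$ for $k\le M$ are bounded by a constant below one for large $N$, because $1/2<\gamma<\psi$. So $\alpha=O(P_0(M))$ and $\beta=O(P_1(M))$, while $B\ge\half P_0(M)P_1(M)$. Lemma \ref{lem:regret} now gives
\begin{equation}\label{eq:codeloss}
\Delta\le3\ell+O(JB).
\end{equation}

\emph{Step 2: lists with a low cap.} Draw the codewords independently and uniformly. For each $s$, the count $Jg(s)$ is $\mathrm{Binom}(J,\alpha)$. It is at least an integer $t$ with probability at most $(eJ\alpha/t)^t$. If $2^N(eJ\alpha/t)^t<1$, a union bound over $s$ yields a list with $\ell\le(t-1)/J$. Taking $t=\lceil2eJ\alpha\rceil+N+1$ shows that for every $J$ some list has
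\begin{equation}\label{eq:cap}
\ell\le2e\alpha+(N+1)/J .
\end{equation}
If $J\alpha\le e^{-\delta N}$ for a fixed $\delta>0$, then $t=\lceil1/\delta\rceil+3$ also works, and some list has $\ell=O(1/J)$.

\emph{Step 3: the length of the list.} Recall that $\Dopt$ is within constant factors of $\alpha+\sqrt B$.
\begin{itemize}
\item If $\eta_B<2D(\gamma\|\half)$, take $J=\lceil B^{-1/2}\rceil$. Then $J\alpha$ is exponentially small, and \eqref{eq:codeloss} gives $\Delta=O(\sqrt B)$.
\item If $\eta_B>2D(\gamma\|\half)$, take $J=\lceil N/\alpha\rceil$. Then $B/\alpha^2$ is exponentially small, and \eqref{eq:codeloss} and \eqref{eq:cap} give $\Delta=O(\alpha+NB/\alpha)=O(\alpha)$.
\item If $\eta_B=2D(\gamma\|\half)$, take $J=\lceil\sqrt{N/B}\rceil$. Then $\Delta=O(\alpha+\sqrt{NB})$.
\end{itemize}
Finally, $\eta_B-2D(\gamma\|\half)$ is strictly decreasing in $\gamma$. Indeed, $\eta_B$ is constant for $\gamma\le\gamma^*$, and for $\gamma\ge\gamma^*$ the difference equals $D(\gamma\|\psi)-D(\gamma\|\half)$. So it vanishes at most once.
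\end{proof}

\subsection{Proof of Proposition \ref{prop:many}}
\begin{proof}
Suppose that $\ell\to0$ and that some rule lets the maven pick $a^*$ with probability tending to one. Since $\beta\to0$, his optimal payoff tends to one. That payoff is at most $\PP[\hat a=a^*]+\ell$, so his optimal rule also picks $a^*$ with probability tending to one. The principal's payoff then tends to $1-h$. Conversely, attaining the first best requires both $\ell\to0$ and $\PP[\hat a=a^*]\to1$. The rest of the proof follows the usual argument for channel capacity.

Let $R<D(\psi\|\half)$, and choose $x\in(\half,\psi)$ with $D(x\|\half)>R$. By \eqref{eq:cap}, there are lists of $J=N^2$ codewords with $\ell\to0$. Let the maven pick a candidate for which some $s\oplus c_i$ has at least $xN$ ones. The true cause qualifies with probability tending to one. Some red herring qualifies with probability at most $mN^2e^{-ND(x\|1/2)}\to0$. So the first best is attained.

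Under flips, $a^*$ has noisy match rate $p_q=\psi(1-q)+(1-\psi)q$, and $p_{1-\gamma}=p$. If $R<D(p\|\half)$, fix $q$ slightly above $1-\gamma$ so that $R<D(p_q\|\half)$. Then $\ell\to0$, and the same rule applied to noisy scores attains the first best.

For the negative statements, let $s_1,\dots,s_m$ be the candidates' signals, listed in random order. For any rule and any $T>0$,
\[
\PP[\hat a=a^*]\le P_1[n(s)>T]+\frac1m\sum_i\E_0\big[n(s_i)\one\{n(s_i)\le T,\ \hat a=i\}\big]\le P_1[n(s)>T]+\frac Tm ,
\]
where $\E_0$ draws all the signals under $P_0$. For the raw data, $\frac1N\ln n(s)\to D(\psi\|\half)$ in $P_1$-probability. If $R>D(\psi\|\half)$, take $T=e^{R'N}$ with $R'$ strictly between the two. Then $\PP[\hat a=a^*]\to0$. Every release is a garbling of the raw data, so the same holds for it.

Finally, let $R>D(p\|\half)$, and fix $q<1-\gamma$ with $R>D(p_q\|\half)$. If flip probabilities $q_N$ have caps tending to zero, then $q_N\ge q$ for large $N$. The published data are then a garbling of the data with flip probability $q$. The preceding bound, with $p_q$ in place of $\psi$, gives $\PP[\hat a=a^*]\to0$.
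\end{proof}

\end{document}
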